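\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}

\title{A short proof of the Ding--Giletti theorem\\ on admissible speeds of bistable pulsating waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Giletti proved that the pulsating wave speeds of a spatially periodic bistable equation can be prescribed freely in finitely many rational directions, as long as no two of them have opposite signs. We give a short proof of this theorem, which treats all dimensions at once and includes zero speeds. The reaction term is given by an explicit formula. All the required properties of its speeds, continuity included, come from inserting two test functions into one inequality of min-max type. Brouwer's fixed point theorem then concludes the argument.
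\end{abstract}

\section{Introduction}

This note deals with the reaction-diffusion equation
\begin{equation}\label{eq:main}
\partial_t u=\Delta u+f(x,u),\qquad t\in\R,\ x\in\R^d,
\end{equation}
where $f$ is periodic in $x$. In the bistable case, fronts travel in each direction $e\in\Sph$ with a well-defined speed $c^*(e)$. Ding and Giletti~\cite{dg} asked which functions $c^*$ arise in this way, and found that there is almost no constraint on finite sets of directions. Our aim is to give a simpler proof of their result.

We begin with the terminology, which is that of~\cite{dg}. Given $L=(L_1,\dots,L_d)\in(0,\infty)^d$, we set
$$\Lambda=L_1\Z\times\cdots\times L_d\Z,\qquad \mathcal C=[0,L_1]\times\cdots\times[0,L_d],$$
and we call a function $L$-periodic if it is invariant under the translations by $\Lambda$.

\begin{defi}\label{def:bistable}
Equation~\eqref{eq:main} is \textbf{bistable} with period $L$ if:
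\begin{itemize}
\item $f\in C^1(\R^{d+1})$ is $L$-periodic in $x$;
\item $0$ and $1$ are linearly stable steady states;
\item all the other $L$-periodic steady states with values in $[0,1]$ are linearly unstable.
\end{itemize}
\end{defi}

Linear stability and instability of $\bar u$ mean respectively $\lambda_1<0$ and $\lambda_1>0$, where $\lambda_1$ is the eigenvalue of $\Delta+\partial_uf(x,\bar u)$ that has a positive $L$-periodic eigenfunction.

\begin{defi}\label{def:wave}
A \textbf{pulsating wave} with direction $e\in\Sph$ and speed $c\in\R$ is an entire solution $0<U<1$ of~\eqref{eq:main} such that, uniformly,
\begin{equation}\label{eq:limits}
U(t,x)\to1\ \text{ as }\ x\cdot e-ct\to-\infty,\qquad U(t,x)\to0\ \text{ as }\ x\cdot e-ct\to+\infty.
\end{equation}
If $c\neq0$, we also require that $U(t+k\cdot e/c,x+k)=U(t,x)$ for all $k\in\Lambda$. If $c=0$, we require that $U$ be independent of $t$.
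\end{defi}

The function $c^*$ is defined by the following standard result.

\begin{theo}\label{th:known}
Let~\eqref{eq:main} be bistable and let $e\in\Sph$. Pulsating waves with direction $e$ exist, and they all have the same speed $c^*(e)$. This speed is either zero or of the sign of $\int_0^1\int_{\mathcal C}f(x,u)\,dx\,du$. If $c^*(e)>0$ and $f(x,\cdot)$ is nonincreasing near $0$ and near $1$, uniformly in $x$, then the waves are increasing in $t$.
\end{theo}

Existence, uniqueness of the speed and the sign rule are due to Ducrot~\cite[Theorems 1.5 and 1.6]{ducrot}; see also Giletti and Rossi~\cite[Theorem 1.4]{gr}. Monotonicity follows from Berestycki and Hamel~\cite[Theorem 1.11]{bh}. These facts are also the starting point of~\cite{dg}, and they are the only results on pulsating waves that we take for granted.

\subsection{Admissible speeds and main results}

Write $\R_+=[0,\infty)$ and $\R_-=(-\infty,0]$. In dimension one, the sign rule turns out to be the only restriction on the two speeds.

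\begin{theo}[{\cite[Theorem 2]{dg}}]\label{th:1d}
Let $d=1$. The set of pairs $(c^*(-1),c^*(1))$ obtained from bistable equations is $\R_+^2\cup\R_-^2$.
\end{theo}

In arbitrary dimension, the directions under consideration are those of
$$\mathcal S_L=\{\zeta\in\Sph:\ \text{there is }M>0\text{ such that }k\cdot\zeta\in M\Z\text{ for all }k\in\Lambda\}.$$

\begin{theo}[{\cite[Theorems 3 and 5]{dg}}]\label{th:main}
Let $d\ge1$ and $L\in(0,\infty)^d$. Let $\zeta_1,\dots,\zeta_N$ be distinct elements of $\mathcal S_L$, and let $(c_1,\dots,c_N)\in\R_+^N\cup\R_-^N$. Then there is a bistable equation~\eqref{eq:main}, with period proportional to $L$, such that
$$c^*(\zeta_j)=c_j\quad\text{for all }1\le j\le N.$$
\end{theo}

For $L=(1,\dots,1)$, the set $\mathcal S_L$ contains $\Sph\cap\Q^d$, so all rational directions are covered. The numbering of~\cite{dg} is that of its 2020 arXiv version. That paper also applies Theorem~\ref{th:1d} to propagating terraces, a topic which we do not revisit.

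\subsection{Relation to earlier work}

We keep the outer scheme of~\cite{dg}. One adds to a balanced cubic a nonnegative perturbation, built from products of functions that vanish along planar stationary fronts. One then adjusts $N$ parameters by a topological argument, and rescales.

Most of the work in~\cite{dg} goes into the dependence of the speeds on these parameters. Positivity and monotonicity are obtained there from Fife--McLeod barriers. Continuity is obtained by passing to the limit in sequences of waves, and the identification of the limit rests on exponential decay estimates for both moving and stationary waves. The more general continuity result of~\cite{dll} also relies on decay rates.

Here all of this is replaced by Lemma~\ref{lem:test}, which bounds the speed by the extreme velocities of a test family of fronts. Applied to planar fronts, it shows that the $j$-th speed of our equation lies between $0$ and the $j$-th parameter, and vanishes only with that parameter. This already gives continuity where the speed is zero, which is the delicate case. Applied to the wave itself, it gives continuity everywhere else. No decay estimate, no monotonicity with respect to $f$ and no separate one-dimensional argument is needed.

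The tools themselves are classical. Min-max bounds for front speeds can be found in Hamel~\cite{hamel}, Heinze, Papanicolaou and Stevens~\cite{hps} and El Smaily~\cite{es}. We need a version that covers stationary waves and the case of equality, and we prove it by the sliding method~\cite{bn,bh}. Small periods were used to obtain a bistable structure in~\cite{dhz,ducrot}. Finally, our planar test family reflects the familiar description of a nearly pinned front by a scalar ODE for its position; see~\cite{dlx} for a rigorous reduction of this kind in dimension one.

\section{Preliminaries: Bounds on pulsating wave speeds}

In this section we record two changes of variables, and then prove the lemma from which all our estimates follow.

\subsection{Scaling and reflection}\label{sec:sym}

Let~\eqref{eq:main} be bistable with period $L$, and let $u$ be a solution.

For $\nu>0$, the function $u(\nu^2t,\nu x)$ solves the equation with reaction term $\nu^2f(\nu x,u)$. This equation is bistable with period $L/\nu$, since principal eigenvalues are multiplied by $\nu^2$. Its speed in the direction $e$ is $\nu c^*(e)$.

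Likewise, $1-u(t,-x)$ solves the equation with reaction term $-f(-x,1-u)$. This equation is bistable with period $L$, and its speed in the direction $e$ is $-c^*(e)$.

\subsection{Test families}

We now assume that~\eqref{eq:main} is bistable, that $f$ is smooth, and that for some $\delta\in(0,1/2)$ and $\mu>0$,
\begin{equation}\label{eq:tails}
\partial_uf(x,u)\le-\mu\quad\text{for all }x\in\R^d,\ u\in[0,\delta]\cup[1-\delta,1].
\end{equation}

\begin{defi}\label{def:test}
A \textbf{test family} in the direction $e$ is a $C^2$ function $v:\R\times\R^d\to(0,1)$ such that:
\begin{itemize}
\item $\partial_sv>0$, and $v(s+k\cdot e,x+k)=v(s,x)$ for all $k\in\Lambda$;
\item $v(s,x)\to1$ as $x\cdot e-s\to-\infty$ and $v(s,x)\to0$ as $x\cdot e-s\to+\infty$, uniformly.
\end{itemize}
Its \textbf{velocity} for equation~\eqref{eq:main} is the function
$$Q(s,x)=\frac{\Delta v(s,x)+f(x,v(s,x))}{\partial_sv(s,x)},$$
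where $\Delta$ acts on $x$ only.
\end{defi}

\begin{lem}\label{lem:test}
Let $v$ be a test family in the direction $e$. If $Q\ge c^*(e)$ everywhere, or if $Q\le c^*(e)$ everywhere, then $Q(s_0,\cdot)\equiv c^*(e)$ for some $s_0\in\R$. In particular, every test family satisfies
\begin{equation}\label{eq:minmax}
\inf Q\le c^*(e)\le\sup Q.
\end{equation}
\end{lem}

\begin{proof}
Write $c=c^*(e)$. After the reflection of Section~\ref{sec:sym}, the test family $1-v(-s,-x)$ has velocity $-Q(-s,-x)$ and the speed is $-c$. It is therefore enough to treat the case $Q\ge c$. Then each function $V_s(t,x)=v(ct+s,x)$ is a subsolution:
\begin{equation}\label{eq:sub}
\partial_tV_s-\Delta V_s-f(x,V_s)=\big((c-Q)\,\partial_sv\big)(ct+s,x)\le0.
\end{equation}
Let $U$ be a pulsating wave with direction $e$. We slide $V_s$ from below until it touches a limit of translates of $U$.
\smallskip

{\it Step 1: If $V_s>U$ somewhere, then there is a point at which}
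\begin{equation}\label{eq:core}
V_s>U,\qquad V_s>\delta,\qquad U<1-\delta.
\end{equation}
Suppose not. At every point of the open set $\Omega=\{V_s>U\}$, the values of $U$ and $V_s$ then lie both in $[0,\delta]$ or both in $[1-\delta,1]$. By~\eqref{eq:tails} and~\eqref{eq:sub}, the function $z=V_s-U$ satisfies $\partial_tz-\Delta z\le-\mu z$ in $\Omega$. Moreover $0<z\le1$ in $\Omega$ and $z=0$ on $\partial\Omega$. For any $t_0$, the maximum principle gives $z\le e^{-\mu(t-t_0)}$ in $\Omega\cap\{t>t_0\}$. Letting $t_0\to-\infty$, we find that $\Omega$ is empty, a contradiction.
\smallskip

{\it Step 2: The critical shift.} By the limits of $U$ and $v$, there is $A>0$, independent of $s$, such that~\eqref{eq:core} forces
\begin{equation}\label{eq:strip}
-A\le x\cdot e-ct\le A+s.
\end{equation}
Hence $V_s\le U$ everywhere if $s<-2A$. On the other hand, $V_s(0,0)>U(0,0)$ for large $s$. Thus there is a largest $s_*\in\R$ such that $V_{s_*}\le U$ everywhere.
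\smallskip

{\it Step 3: Contact.} For $n\ge1$, let $(t_n,x_n)$ satisfy~\eqref{eq:core} with $s=s_*+1/n$. Write $x_n=k_n+y_n$ with $k_n\in\Lambda$ and $y_n\in\mathcal C$. By~\eqref{eq:strip}, the numbers $r_n=ct_n-k_n\cdot e$ are bounded. The functions $U_n(t,x)=U(t+t_n,x+k_n)$ solve~\eqref{eq:main}, and $V_s(t+t_n,x+k_n)=V_{s+r_n}(t,x)$. Therefore
$$V_{s_*+r_n}\le U_n\ \text{ everywhere},\qquad V_{s_*+r_n+1/n}(0,y_n)>U_n(0,y_n).$$
Along a subsequence, $s_*+r_n\to s_0$, $y_n\to y$, and by parabolic estimates $U_n$ converges locally uniformly to an entire solution $U_\infty$. We obtain $V_{s_0}\le U_\infty$, with equality at $(0,y)$. By the strong maximum principle, $V_{s_0}=U_\infty$ for $t\le0$. So~\eqref{eq:sub} is an equality for $s=s_0$ and $t=0$, which means that $Q(s_0,\cdot)\equiv c$.
\end{proof}

\section{Admissible speeds in any dimension}

We now prove Theorem~\ref{th:main}. By the interior gradient estimate for Poisson's equation~\cite[Section 3.4]{gt}, there is a constant $K=K(d)$ such that $|\nabla w|\le K$ whenever $|w|\le1$ and $|\Delta w|\le1$ in $\R^d$. Multiplying $L$ by a positive number does not change $\mathcal S_L$, so we may assume that
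\begin{equation}\label{eq:small}
K|L|<1/6.
\end{equation}
For each $j$, we fix $M_j>0$ such that $k\cdot\zeta_j\in M_j\Z$ for all $k\in\Lambda$, and we set $\omega_j=\pi/M_j$.

\subsection{An explicit bistable nonlinearity}

We start from the balanced cubic, its stationary front, and the inverse function of that front:
$$f_0(u)=u(1-u)(2u-1),\qquad U_0(z)=\frac1{1+e^z},\qquad Z(u)=\ln\frac{1-u}{u}.$$
They satisfy
\begin{equation}\label{eq:U0}
U_0'=-U_0(1-U_0),\qquad U_0''+f_0(U_0)=0,\qquad f_0'(u)=\tfrac12-6\big(u-\tfrac12\big)^2.
\end{equation}
Fix a smooth function $\rho:\R\to[0,1]$, not identically zero, with support in $(2/3,5/6)$. For $a\ge0$, let
$$h_a(\theta)=\sin^2\theta+a^2\cos^2\theta.$$
For $\tau=(\tau_1,\dots,\tau_N)$ in the cube $X=[0,1]^N$, we define
\begin{equation}\label{eq:f}
f(x,u;\tau)=f_0(u)+u(1-u)\rho(u)\prod_{l=1}^Nh_{\tau_l}\big(\omega_l(x\cdot\zeta_l-Z(u))\big),
\end{equation}
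the last term being zero outside the support of $\rho$. The product takes its values in $[0,1]$. The function $f$ is smooth, and it is $L$-periodic in $x$ because $h_a$ is $\pi$-periodic. By~\eqref{eq:U0}, it satisfies~\eqref{eq:tails} with $\delta=\mu=1/6$.

\begin{lem}\label{lem:bistable}
For every $\tau\in X$, equation~\eqref{eq:main} with reaction term~\eqref{eq:f} is bistable with period $L$.
\end{lem}

\begin{proof}
The steady states $0$ and $1$ have $\lambda_1=-1$. Let $\bar u$ be another $L$-periodic steady state with values in $[0,1]$. Then $0<\bar u<1$ by the strong maximum principle, and $\int_{\mathcal C}f(x,\bar u;\tau)\,dx=0$. For $0<u<1$, the function $f$ has the sign of $u-1/2$, so $\bar u$ takes the value $1/2$. Since $|\Delta\bar u|=|f(x,\bar u;\tau)|\le1$, periodicity and~\eqref{eq:small} give $|\bar u-1/2|<1/6$ everywhere. In this range $\partial_uf=f_0'>0$. If $\psi>0$ is the principal eigenfunction, integrating its equation over $\mathcal C$ yields $\lambda_1\int_{\mathcal C}\psi=\int_{\mathcal C}f_0'(\bar u)\psi>0$.
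\end{proof}

\subsection{Dependence of the speeds on the parameters}

Let $c_j^*(\tau)$ denote the speed in the direction $\zeta_j$ for the reaction term~\eqref{eq:f}.

\begin{prop}\label{prop:speeds}
For each $1\le j\le N$, the following statements hold:
\begin{itemize}
\item[$(i)$] $0\le c_j^*(\tau)\le\tau_j$ for all $\tau\in X$;
\item[$(ii)$] $c_j^*(\tau)>0$ whenever $\tau_j>0$;
\item[$(iii)$] $c_j^*$ is continuous on $X$.
\end{itemize}
\end{prop}

The reason for $(i)$ and $(ii)$ is that the $j$-th factor in~\eqref{eq:f} is constant along each front $U_0(x\cdot\zeta_j-p)$, while the other factors oscillate along it. Only the $j$-th factor can therefore stop such a front.

\begin{proof}
{\it Proof of statement $(i)$.} Take any $a>\tau_j$, and let $p:\R\to\R$ solve
$$a\,p'=h_a(\omega_jp),\qquad p(0)=0.$$
Then $p'>0$. The time needed for $p$ to increase by $M_j$ is
$$\int_0^{M_j}\frac{a\,dp}{h_a(\omega_jp)}=\frac1{\omega_j}\int_0^\pi\frac{a\,d\theta}{\sin^2\theta+a^2\cos^2\theta}=\frac{\pi}{\omega_j}=M_j.$$
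Hence $p(s+M_j)=p(s)+M_j$ for all $s$. Since $k\cdot\zeta_j\in M_j\Z$ for $k\in\Lambda$, it follows that
$$v(s,x)=U_0\big(x\cdot\zeta_j-p(s)\big)$$
is a test family in the direction $\zeta_j$. By~\eqref{eq:U0},
$$\Delta v+f_0(v)=0,\qquad \partial_sv=p'(s)\,v(1-v),\qquad Z(v)=x\cdot\zeta_j-p(s).$$
The velocity of this family is thus
\begin{equation}\label{eq:Q}
Q(s,x)=a\,\rho(v(s,x))\,\frac{h_{\tau_j}(\omega_jp(s))}{h_a(\omega_jp(s))}\,\prod_{l\neq j}h_{\tau_l}\Big(\omega_l\big(x\cdot(\zeta_l-\zeta_j)+p(s)\big)\Big).
\end{equation}
As $h_{\tau_j}\le h_a$, we have $0\le Q\le a$. By~\eqref{eq:minmax}, $0\le c_j^*(\tau)\le a$, and we let $a$ decrease to $\tau_j$.
\smallskip

{\it Proof of statement $(ii)$.} Suppose that $\tau_j>0$ and $c_j^*(\tau)=0$. The function~\eqref{eq:Q} is nonnegative, so Lemma~\ref{lem:test} provides $s_0$ such that $Q(s_0,\cdot)\equiv0$. However, $\rho(v(s_0,\cdot))$ is positive on a nonempty open set, and $h_{\tau_j}>0$. For $l\ne j$ we have $\zeta_l-\zeta_j\neq0$, so the $l$-th factor vanishes at most on countably many hyperplanes (points, if $d=1$). These cannot cover a nonempty open set, which is a contradiction.
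\smallskip

{\it Proof of statement $(iii)$.} Fix $\sigma\in X$. If $\sigma_j=0$, continuity at $\sigma$ follows from $(i)$. Otherwise $c:=c_j^*(\sigma)$ is positive by $(ii)$. Let $U$ be a pulsating wave with direction $\zeta_j$ for $f(\cdot,\cdot\,;\sigma)$. It is smooth, and increasing in $t$ by Theorem~\ref{th:known}. The strong maximum principle, applied to $\partial_tU$, gives $\partial_tU>0$. Thus $v(s,x)=U(s/c,x)$ is a test family, and its velocity for the reaction term $f(\cdot,\cdot\,;\tau)$ is
$$Q=c+\frac{f(x,v;\tau)-f(x,v;\sigma)}{\partial_sv}.$$
The numerator is at most $\sum_l|\tau_l-\sigma_l|$ in absolute value, and it vanishes unless $2/3\le v\le5/6$. On the set where $2/3\le v\le5/6$, the quantity $x\cdot\zeta_j-s$ is bounded. By periodicity and compactness, $\partial_sv$ is bounded from below there by some $m>0$, independent of $\tau$. Now~\eqref{eq:minmax} gives
\begin{equation*}
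|c_j^*(\tau)-c_j^*(\sigma)|\le\frac1m\sum_{l=1}^N|\tau_l-\sigma_l|\quad\text{for all }\tau\in X.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorems~\ref{th:1d} and~\ref{th:main}}

It remains to choose $\tau$, which we do by the usual Poincar\'e--Miranda argument.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By reflection, we may assume that all the $c_j$ are nonnegative. Statements $(ii)$ and $(iii)$ of Proposition~\ref{prop:speeds} show that
$$\eta:=\min_{1\le j\le N}\ \min\{c_j^*(\tau):\ \tau\in X,\ \tau_j=1\}>0.$$
Choose $\nu>0$ so large that $\gamma_j:=c_j/\nu\le\eta$ for all $j$. Let $\Pi$ be the nearest-point projection of $\R$ onto $[0,1]$. By Brouwer's theorem, there is $\tau\in X$ such that
$$\tau_j=\Pi\big(\tau_j+\gamma_j-c_j^*(\tau)\big)\quad\text{for all }1\le j\le N.$$
If $c_j^*(\tau)<\gamma_j$, this identity forces $\tau_j=1$, and then $c_j^*(\tau)\ge\eta\ge\gamma_j$. If $c_j^*(\tau)>\gamma_j$, it forces $\tau_j=0$, and then $c_j^*(\tau)=0\le\gamma_j$ by Proposition~\ref{prop:speeds}~$(i)$. Both cases are contradictory, so $c_j^*(\tau)=\gamma_j$ for all $j$.

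By Lemma~\ref{lem:bistable} and Section~\ref{sec:sym}, the equation with reaction term $\nu^2f(\nu x,u;\tau)$ is bistable with period $L/\nu$. Its speed in the direction $\zeta_j$ is $\nu\gamma_j=c_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1d}]
By the sign rule in Theorem~\ref{th:known}, every pair of speeds belongs to $\R_+^2\cup\R_-^2$. Conversely, $\mathcal S_L=\{-1,1\}$ when $d=1$, so Theorem~\ref{th:main} with $N=2$ realizes every such pair.
\end{proof}

\end{document}
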